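\documentclass[runningheads,envcountsect,envcountsame]{llncs}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newenvironment{claimproof}{}{\hfill$\triangleleft$\par\smallskip}

\title{Drawing Two Planar Graphs without Separating Triangles on the Same Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Two Planar Graphs on the Same Points}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ and $H$ be planar graphs with $n$ vertices each. In 2003, Brass et al.\
asked whether there is always a set of $n$ points on which both graphs have a
planar straight-line drawing, and they showed that there is one if $G$ or $H$ is
outerplanar. We prove that such a set exists whenever $G$ and $H$ can be
embedded without separating triangles. This covers all $4$-connected planar
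graphs and all triangle-free planar graphs, in particular the bipartite ones.
More strongly, for two such graphs of any sizes, any subset of $V(G)$ and any
equally large subset of $V(H)$ can be drawn on the same points. For arbitrary
planar graphs the question remains open. For them we obtain drawings on $n$
common points in which fewer than $2n/3$ edges of each graph have one bend and
all other edges are straight.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Every planar graph has a planar straight-line drawing, and a basic theme of
graph drawing is how much control one has over the vertex positions in such a
drawing. One form of control is \emph{alignment}. Da Lozzo et al.~\cite{DaLozzo}
characterize the vertex sets that can be drawn on a line, and Mchedlidze,
Radermacher and Rutter~\cite{MRR} extend this to the alignment of a graph with
several given lines. Dujmovi\'c et al.~\cite{Free} show that a set of $k$
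vertices that can be aligned can be drawn on any $k$ points.

One of the problems to which these results are applied~\cite{Survey} is a
question of Brass et al.~\cite{Brass}, first posed in 2003: \emph{do any two
planar graphs with $n$ vertices have planar straight-line drawings on a common
set of $n$ points?} Such a pair of drawings is a \emph{simultaneous geometric
embedding without mapping}. Edges of different graphs may cross, and the
correspondence between the two vertex sets may be chosen freely. Using aligned
vertices, Dujmovi\'c~\cite{Utility} shows that every $n$-vertex planar graph has
a drawing whose vertices also carry a drawing of a given planar graph with
$\sqrt{n/2}$ vertices. Aligning vertices on one line cannot settle the question,
since some planar graphs have only $O(n^{0.986})$ collinear vertices in every
drawing~\cite{Ravsky}.

Brass et al.\ answer their question positively when one of the graphs is
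outerplanar. In that case only one graph constrains the points, because an
outerplanar graph can be drawn on every point set in general
position~\cite{Gritzmann}. No other graph has this property. Beyond the
outerplanar case, the point set therefore has to serve both graphs at once.

There are further related results. All planar graphs with $n\le 10$ vertices can
be drawn on a common set of $n$ points, but this fails for
$n\ge15$~\cite{CHK}. Steiner~\cite{Steiner} shows that there are $30$ planar
graphs of equal order that have no common point set of that size. Additional
points help. Felsner et al.~\cite{Felsner} construct $2n-2$ points that support
all bipartite planar graphs with $n$ vertices, and Gordon~\cite{Gordon}
constructs $n^{1+o(1)}$ points that support all planar graphs with $n$ vertices.
If every edge may have a bend, then $n$ points suffice~\cite{Everett}.

\smallskip
\noindent
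\textit{Contribution \& Outline.}
We answer the question of Brass et al.\ for graphs without separating triangles.
A triangle of a plane graph is \emph{separating} if there are vertices both in
its interior and in its exterior.

\begin{theorem}
\label{thm:main}
Let $G$ and $H$ be planar graphs that have embeddings without separating
triangles, and let $U\subseteq V(G)$ and $U'\subseteq V(H)$ with $|U|=|U'|$.
Then $G$ and $H$ have planar straight-line drawings in which $U$ and $U'$ occupy
the same points. In particular, if both graphs have $n$ vertices, they can be
drawn on a common set of $n$ points.
\end{theorem}

The theorem applies to all triangle-free planar graphs and to all subgraphs of
$4$-connected planar graphs, in any combination. To our knowledge it is new even
for two bipartite graphs. We do not resolve the question for graphs with
separating triangles. For these we show that it suffices to put one bend on one
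edge of each separating triangle. Table~\ref{tab:results} compares the results
with earlier work.

\begin{table}
\centering
\begin{tabular}{l|c|c|l}
\textbf{the two graphs} & \textbf{points} & \textbf{bends per graph} & \textbf{reference}\\
\hline
planar and outerplanar & $n$ & $0$ & \cite{Brass}\\
both bipartite planar & $2n-2$ & $0$ & \cite{Felsner}\\
both planar & $n^{1+o(1)}$ & $0$ & \cite{Gordon}\\
both planar & $n$ & $\le 3n-6$ & \cite{Everett}\\
\hline
no separating triangles & $n$ & $0$ & Theorem~\ref{thm:main}\\
both planar & $n$ & $<2n/3$ & Corollary~\ref{cor:bends}\\
\hline
both planar & $n$ & $0$ & open\\
\end{tabular}
\smallskip
\caption{Common point sets for two $n$-vertex graphs. The point sets
of~\cite{Everett,Felsner,Gordon} serve all graphs of the class at once.}
\label{tab:results}
\end{table}

Section~\ref{sec:preliminaries} introduces logarithmic coordinates, in which
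parts of a drawing can be shrunk and moved apart. In Section~\ref{sec:cutting}
we determine sizes at which a triangulation can be cut into smaller
triangulations. In Section~\ref{sec:drawing} we show that two triangulations can
always be cut at a common size, and we assemble the drawings. A cut may leave
many pieces, which have to be placed at given positions. Our induction therefore
proves an alignment statement: one triangulation can be drawn on the vertices of
several others, each of which is concentrated arbitrarily close to a prescribed
line of a pencil (Theorem~\ref{thm:aligned}).

Our cuts build on the canonical orderings of de Fraysseix, Pach and
Pollack~\cite{FPP}, and Lemma~\ref{lem:sweep} is a relative of the two-sided
ordering of $4$-connected graphs due to Kant and He~\cite{KantHe}. Reading an
orientation from the dominant term of a determinant is standard in tropical
geometry~\cite{Tropical}. Exponentially stretched point sets were used for
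planar graphs by Bannister et al.~\cite{Bannister}.

\section{Preliminaries}
\label{sec:preliminaries}

A \emph{triangulation} $T$ is a simple plane graph with at least four vertices
all of whose faces are triangles. Its outer vertices are the \emph{corners}
$A,B,C$, in counterclockwise order. We picture $A$ on the left, $B$ on the right
and $C$ on top. The set of inner vertices is $I(T)$. A cycle \emph{encloses} the
vertices in its interior. We call $T$ \emph{cornered} if every separating
triangle contains a corner. Since $T$ is $3$-connected, Menger's theorem gives
the following fact.
\begin{itemize}
\item[(F)] A vertex $v$ enclosed by a cycle $D$ is joined to three distinct
vertices of $D$ by paths that run in the interior of $D$ and share only $v$.
\end{itemize}
Some inner vertices are \emph{marked}. The \emph{weight} $w(S)$ of a set $S$ is
its number of marked vertices, and $w(T)=w(I(T))$.

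We index the coordinates of $\R^3$ by $A,B,C$ and denote the unit vectors by
$e_A,e_B,e_C$. A \emph{placement} of $T$ gives each inner vertex $v$ a vector
$(v_A,v_B,v_C)\in\R^3$. A corner $X$ always has coordinate $0$ at $X$ and
$-\infty$ at the two other indices. An \emph{assignment} of an inner face is a
bijection $\sigma$ from its vertices to $\{A,B,C\}$, and we say that $v$
\emph{receives} $\sigma(v)$. Its \emph{value} is $\sum_v v_{\sigma(v)}$. The
assignments of maximum value are the \emph{best} ones; in these, every corner
receives itself. A placement is \emph{valid} if, in every best assignment of
every inner face, $A,B,C$ appear in counterclockwise order.

\begin{lemma}
\label{lem:real}
Fix a counterclockwise triangle $ABC$ in the plane and a valid placement of $T$.
Draw each vertex $v$ at the point whose barycentric coordinates are proportional
to $(N^{v_A},N^{v_B},N^{v_C})$, where $N^{-\infty}=0$. For all sufficiently
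large $N$, this is a planar straight-line drawing of $T$.
\end{lemma}

\begin{proof}
The orientation of an inner face is the sign of a $3\times3$ determinant. This
determinant has one term $\pm N^{s}$ for each assignment, where $s$ is its
value. The terms of the best assignments are positive, so for large $N$ all
inner faces are drawn counterclockwise. Their winding numbers around a generic
point add up to that of $ABC$. Hence they cover the triangle $ABC$ exactly once,
and the drawing is planar; see also~\cite{Devillers}.
\qed
\end{proof}

The best assignments do not change if all inner vertices are translated by the
same vector or scaled by the same positive factor. We write $x(v)=v_B-v_A$, so
that $x(A)=-\infty$ and $x(B)=\infty$. In Lemma~\ref{lem:real}, vertices with
the same value of $x$ are aligned on a line through $C$. A counterclockwise face
$uvC$ satisfies the validity condition if and only if $x(u)<x(v)$.

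Given a placement and a corner $X$, a set $S\subseteq I(T)$ is
\emph{$X$-movable} if, in every face that meets $S$, every best assignment gives
$X$ to a vertex of $S\cup\{X\}$.
\begin{itemize}
\item[(M)] Adding $\lambda e_X$, with $\lambda\ge0$, to all vertices of an
$X$-movable set does not change the best assignments of any face.
\end{itemize}
Indeed, in a face that contains $X$ or avoids $S$ no finite value changes. In
any other face the best assignments gain $\lambda$, and no assignment gains
more. So this operation preserves validity, and all movable sets stay movable.

All notions are symmetric under renaming the corners, where an odd permutation
is accompanied by a reflection of the plane. We usually state definitions and
lemmas for one naming only.

\section{Cutting Cornered Triangulations}
\label{sec:cutting}

Throughout this section, $T$ is a cornered triangulation.

\subsection{Prefixes and Pockets}

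A \emph{contour} is a path $A=g_0,g_1,\dots,g_k=B$, with $k\ge2$, through inner
vertices, such that the closed disk bounded by this path and the edge $AB$
contains every edge between two vertices of the path. The set $P$ of inner
vertices in this disk is a \emph{$C$-prefix}, or just a \emph{prefix}, and
$S=I(T)\setminus P$ is its \emph{suffix}. Each contour edge lies on one face
outside the disk. The third vertex of this face belongs to $S\cup\{C\}$ and is
called the \emph{tip} of the edge. Deleting $S$ and joining $C$ to all contour
vertices yields a cornered triangulation $T_P$ with $I(T_P)=P$.

Let $t\in S\cup\{C\}$ be adjacent to $g_i$ and $g_j$, where $i<j$, and to no
contour vertex between them. The cycle $t,g_i,\dots,g_j$ either bounds a face or
encloses a vertex. In the second case it is a \emph{pocket} with \emph{apex} $t$
and \emph{ends} $g_i$ and $g_j$, and it encloses the tip of $g_ig_{i+1}$. The
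pockets with apex $C$ are the \emph{bays}, and the others are \emph{inner}
pockets. Each vertex of $S$ and each inner pocket lies in exactly one bay.

A \emph{seat} of a bay is one of its contour edges that lies on all inner
pockets in this bay. A prefix is \emph{good} if every bay has a seat. Given a
seat, consider the part of $T$ on and inside the bay. Contract the contour to
the left of the seat into a corner $A$ and the contour to its right into a
corner $B$. Two edges that become parallel enclose no vertex, since otherwise
their common endpoint would be the apex of a pocket that misses the seat.
Merging parallel edges thus yields a triangulation, the \emph{bay
triangulation}. Its inner faces correspond to the faces in the bay that have no
contracted edge. It is cornered, because a triangle that avoids its corners is a
triangle of $T$ with the same interior.

A vertex $v\in S$ is \emph{free} if it is a tip but not an apex. Every tip
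enclosed by an innermost pocket is free. If $v$ is free, its contour neighbors
form a subpath $g_l,\dots,g_r$, and $P+v$ is a prefix whose contour has $v$ in
place of $g_{l+1},\dots,g_{r-1}$. A pocket of $P+v$ is \emph{new} if it ends at
$v$. Every other pocket of $P+v$ has the same apex and ends as a pocket of $P$.

\begin{lemma}
\label{lem:step}
Let $P$ be a prefix.
\begin{compactenum}[(a)]
\item Let $K$ be an innermost inner pocket that ends at $A$ but not at $B$. Then
$K$ encloses a free vertex $v$ such that all new pockets of $P+v$ end at $A$.
\item Suppose that $P$ has no inner pocket, and let $v_0\ne C$ be a tip. Then
there is a free vertex $v$, equal to $v_0$ or enclosed by an inner pocket of
$P+v_0$, such that all new inner pockets of $P+v$ are triangles.
\end{compactenum}
\end{lemma}

\begin{proof}
Call a new inner pocket \emph{bad} if it is not a triangle and, in case~(a),
does not end at $A$. In case~(a), the new pockets of a vertex enclosed by $K$
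lie within $K$. So they avoid $B$ and $C$, and those that are triangles contain
$A$, since $T$ is cornered. In both cases it therefore suffices to avoid bad
pockets.

We start with a tip $v$ enclosed by $K$ in case~(a), and with $v=v_0$ in
case~(b). Let $g_l,\dots,g_r$ be the contour neighbors of $v$. Suppose that
$P+v$ has a bad pocket $D$ with apex $t$ and ends $g_i$ and $v$, and let $Z$ be
the set that it encloses. We assume that $g_i$ is to the left of $v$; the
argument for the other side is the same. As $D$ is not a triangle, we have
$i<l$. The tip $v'$ of $g_ig_{i+1}$ is neither $t$ nor $v$, so $v'\in Z$. By the
assumptions on $P$, it is free with respect to $P$. We show that every bad
pocket of $P+v'$ encloses a subset of $Z\setminus\{v'\}$. The lemma then follows
by repeatedly replacing $v$ with $v'$.

Consider a new pocket of $P+v'$ with apex $t'$ and ends $v'$ and $g$. Since $t'$
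is adjacent to $v'$, we have $t'\in Z\cup\{v,t\}$. If $t'\in Z$, then
$g\in\{g_i,\dots,g_l\}$, and if $t'=v$, then $g=g_l$. In these cases, and also
if $t'=t$ and $g=g_i$, the pocket lies within $D$, as required. It remains that
$t'=t$ and $g$ lies on the other side of $v$. Then $t$ is the apex of a pocket
of $P$ that has ends $g_i$ and $g$ and encloses $v$. This is impossible in
case~(b). In case~(a) that pocket is $K$. As $D$ is bad, $g_i\ne A$. So $g=A$,
and the pocket under consideration is not bad.
\qed
\end{proof}

\subsection{Sides and Corners}

The triangles formed by $A$, $B$ and an inner vertex are nested. Let $ABc$ be
the largest one, let $K_C$ be the set that it encloses, and let
$\Sigma_C=K_C\cup\{c\}$. Define $a,K_A,\Sigma_A$ for the edge $BC$ and
$b,K_B,\Sigma_B$ for the edge $CA$ in the same way. We call $T$ \emph{rooted} if
an inner vertex, its \emph{root}, is adjacent to all three corners. In this case
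$a=b=c$ is the root. Otherwise $T$ is \emph{unrooted}, and
$\Sigma_A,\Sigma_B,\Sigma_C$ are pairwise disjoint.

The neighbors of $B$, in their order around $B$, form a path from $A$ to $C$.
Let $\Pi_B$ be its subpath from $c$ to $a$. A \emph{$B$-cycle} is a cycle
$B,p,q$ or $B,p,t,q$ with $p,q\in\Pi_B$ and $t\in I(T)$. Let $\Gamma_B$ consist
of $\Pi_B\setminus\{a,c\}$ and of all vertices enclosed by a $B$-cycle. Define
$\Pi_A,\Gamma_A$ and $\Pi_C,\Gamma_C$ likewise. If $T$ is rooted, the three sets
$\Gamma_X$ are empty.

\begin{lemma}
\label{lem:disjoint}
If $T$ is unrooted, then $\Sigma_A,\Sigma_B,\Sigma_C,\Gamma_A,\Gamma_B,\Gamma_C$
are pairwise disjoint.
\end{lemma}

\begin{proof}
The path $\Pi_B$ meets $\Sigma_A\cup\Sigma_B\cup\Sigma_C$ only in $a$ and $c$,
and it meets $\Pi_C$ only in $a$. A vertex of $K_A\cup K_B\cup K_C$ has at most
one neighbor on $\Pi_B$, so it lies on no $B$-cycle. Every vertex of a set
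$\Sigma_X$ is joined to $A$ or $C$ by a path whose interior vertices lie in
$K_X$. Hence no $B$-cycle encloses such a vertex. Nor does it enclose a vertex
of $\Pi_A$ or $\Pi_C$.

By symmetry, it remains to exclude a vertex $v$ that is enclosed by a $B$-cycle
$D$ and by a $C$-cycle $D'$. The face of $D\cup D'$ that contains $v$ lies
inside both cycles, so its boundary has no edge at $B$ or $C$. Thus $v$ is
enclosed by a cycle in the union of the paths $D-B$ and $D'-C$, which have at
most two edges each. This cycle is not a triangle, as $T$ is cornered. So it has
four edges, and the two paths have the same two endpoints. This contradicts
$\Pi_B\cap\Pi_C=\{a\}$.
\qed
\end{proof}

\begin{lemma}
\label{lem:start}
In each of the following cases there is a prefix $P$ with the stated bounds all
of whose pockets end at $A$.
\begin{compactenum}[(i)]
\item $T$ is unrooted, and
$\Sigma_C\cup(\Pi_B\setminus\{a\})\subseteq P\subseteq\Sigma_C\cup\Gamma_B$.
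\item $T$ is arbitrary, and
$\Sigma_C\cup\Pi_B\cup\Sigma_A\subseteq P\subseteq\Sigma_C\cup\Gamma_B\cup\Sigma_A$.
\end{compactenum}
\end{lemma}

\begin{proof}
Shortcut $\Pi_B$ along its outermost chords to obtain an induced path $\Pi$ from
$c$ to $a$. The disk bounded by the cycle $A,\Pi,B$ consists of the triangle
$ABc$ and of the triangles $Bpq$ for the edges $pq$ of $\Pi$. For~(i), let $a'$
be the predecessor of $a$ on $\Pi$. Our initial contour goes from $A$ to $c$,
follows $\Pi$ to $a'$, and continues to $B$ through the neighbors of $a$ inside
the triangle $Ba'a$. For~(ii), it goes from $A$ to $c$, follows $\Pi$ to $a$,
and continues to $B$ through the neighbors of $C$ inside the triangle $BCa$.
Both paths are contours, and their prefixes satisfy the stated bounds.

A pocket that ends at a contour vertex after $\Pi$ would have its apex in
$\Sigma_A\cup\{C\}$ in case~(i), and at $C$ in case~(ii). By construction, these
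vertices are the apex of no pocket other than a bay that ends at $A$. Hence
every pocket that does not end at $A$ has an inner apex $t$ and two ends $p,q$
on $\Pi$. The vertices that it encloses are enclosed by the $B$-cycle $B,p,t,q$,
so they belong to $\Gamma_B$. We add them to the prefix, rerouting the contour
from $p$ to $q$ through the neighbors of $t$ inside the pocket. The new contour
vertices have $t$ as their only neighbor outside the new disk, and no pocket
ends at them. So we can repeat this step until all pockets end at $A$.
\qed
\end{proof}

\subsection{Prefixes of Prescribed Weight}

A prefix is \emph{anchored} if it contains $\Sigma_C$, every inner pocket ends
at $A$ or at $B$, and no bay contains inner pockets of both kinds. No inner
pocket of such a prefix ends at both corners, since its apex would lie in
$\Sigma_C$. The prefixes of Lemma~\ref{lem:start} are anchored.

\begin{lemma}
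\label{lem:anchored}
Let $P$ be an anchored prefix.
\begin{compactenum}[(i)]
\item For every prefix $P'\supseteq P$, the set $P$ is a good prefix of
$T_{P'}$. In particular, it is a good prefix of $T$.
\item If $P\ne I(T)$, then $P+v$ is an anchored prefix for some vertex $v$.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) The inner pockets of $P$ in $T_{P'}$ are also inner pockets in $T$. If both
kinds occur, then some inner vertex of the contour is adjacent to $C$ in $T$,
and hence in $T_{P'}$. So also in $T_{P'}$ no bay contains both kinds. The first
or the last contour edge of each bay is therefore a seat.

(ii) If there is an inner pocket, apply Lemma~\ref{lem:step}(a), or its mirror
image, to an innermost one. The new pockets are of the same kind as this pocket
and lie in the same bay. Otherwise, apply Lemma~\ref{lem:step}(b). The new inner
pockets are separating triangles, so each ends at a corner that is adjacent to
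$v$. As $v\notin\Sigma_C$, they all end at the same corner.
\qed
\end{proof}

We define
\[
\tau_C(T)=w(\Sigma_C)+\min\{w(\Gamma_A),w(\Gamma_B)\},\qquad
\rho_C(T)=w(T)-w(\Sigma_A\cup\Sigma_B\cup\Gamma_C).
\]
If $T$ is unrooted, Lemma~\ref{lem:disjoint} gives
\begin{gather}
w(\Sigma_C)+w(\Gamma_A)+w(\Gamma_B)\le\rho_C(T),\label{eq:rho}\\
\tau_A(T)+\tau_B(T)+\tau_C(T)\le w(T)\le\rho_A(T)+\rho_B(T)+\rho_C(T).
\label{eq:sums}
\end{gather}

\begin{corollary}
\label{cor:good}
For every integer $k$ with $\tau_C(T)\le k\le w(T)$ there is a good prefix of
weight $k$. Moreover, $K_C$ is a good prefix unless it is empty.
\end{corollary}

\begin{proof}
There is an anchored prefix of weight at most $\tau_C(T)$. If $T$ is rooted,
take $\Sigma_C$. Otherwise use Lemma~\ref{lem:start}(i) or its mirror image. The
first claim now follows from Lemma~\ref{lem:anchored}. The contour of $K_C$ runs
through the neighbors of $c$ inside $ABc$, and $K_C$ has no inner pocket.
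\qed
\end{proof}

A prefix $P\ne I(T)$ is a \emph{left split} if all its pockets end at $A$, and a
\emph{right split} if all its pockets end at $B$. A left split has exactly one
bay, for which we use the first contour edge as the seat.

\begin{lemma}
\label{lem:sweep}
Let $T$ be unrooted and let $k\le\rho_C(T)$ be an integer. If
$k\ge w(\Sigma_C)+w(\Gamma_B)$, there is a left split of weight $k$. If
$k\ge w(\Sigma_C)+w(\Gamma_A)$, there is a right split of weight $k$.
\end{lemma}

\begin{proof}
By symmetry, we only consider left splits. Let
$W=\Sigma_A\cup\Sigma_B\cup\Gamma_C$. This set contains all inner neighbors of
$C$. Each vertex of $W\setminus\Pi_C$ is enclosed by the triangle $BCa$, by the
triangle $CAb$, or by a $C$-cycle. Each of these cycles encloses only vertices
of $W$ and has at most one vertex outside $\Pi_C\cup\{C\}$. Let $P$ be any
prefix disjoint from $W$.

\smallskip\noindent
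\textit{Claim 1.} No inner pocket of $P$ encloses a vertex of $W$.
\smallskip

\begin{claimproof}
The pocket meets $W\cup\{C\}$ at most in its apex $t\ne C$. Let $v\ne t$ be a
vertex of $W$. If $v\in\Pi_C$, it is adjacent to $C$. Otherwise, (F) yields two
paths in $W\cup\{C\}$ from $v$ to $\Pi_C\cup\{C\}$ that share only $v$, and one
of them avoids $t$. In both cases $v$ is joined to $C$ by a path that misses the
pocket.
\end{claimproof}

\noindent
\textit{Claim 2.} If $P\cup W\ne I(T)$, then some tip lies in $I(T)\setminus W$.
\smallskip

\begin{claimproof}
Let $t_i$ be the tip of $g_ig_{i+1}$. No tip is $C$, because $C$ has no neighbor
in $P$. Suppose that all tips lie in $W$. A tip has two neighbors outside
$W\cup\{C\}$, whereas a vertex of $W\setminus\Pi_C$ has at most one. So all tips
lie on $\Pi_C$; the first one is $b$ and the last one is $a$. Consider the
triangles $g_ig_{i+1}t_i$, the triangles $CAb$ and $BCa$, and the $C$-cycles
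$C,t_{i-1},g_i,t_i$ for $t_{i-1}\ne t_i$. Modulo~$2$, they add up to the cycle
formed by the contour and $C$. Hence every vertex of the suffix lies on or
inside one of them, and so it belongs to $W$.
\end{claimproof}

We start with the left split $P$ of Lemma~\ref{lem:start}(i). It is disjoint
from $W$ and has weight at most $w(\Sigma_C)+w(\Gamma_B)$. Suppose that
$P\cup W\ne I(T)$. If $P$ has an inner pocket, we add the vertex $v$ given by
Lemma~\ref{lem:step}(a). By Claim~1, $v\notin W$. Otherwise, we apply
Lemma~\ref{lem:step}(b) to a tip $v_0$ from Claim~2. By Claim~1, applied to
$P+v_0$, the resulting vertex $v$ is not in $W$. All inner neighbors of $B$ and
$C$ lie in $P\cup W$, so $v$ is adjacent to neither. Thus the new pockets are
separating triangles, and they contain $A$. In both cases $P+v$ is a left split
disjoint from $W$. Adding one vertex at a time, we reach $I(T)\setminus W$,
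which has weight $\rho_C(T)$.
\qed
\end{proof}

\section{Drawing Triangulations on Common Points}
\label{sec:drawing}

An \emph{instance} $(G;H_1,\dots,H_m)$, with $m\ge0$, consists of cornered
triangulations with $w(G)=w(H_1)+\dots+w(H_m)$. Its \emph{size} is their total
number of inner vertices, marked or not. Placements of these triangulations
\emph{match} if there is a bijection between the marked vertices of $G$ and the
marked vertices of $H_1,\dots,H_m$ such that corresponding vertices have the
same vector. The instance is \emph{solvable} if, for all reals $x_1<\dots<x_m$
and all $\varepsilon>0$, there are matching valid placements and points
$o_1,\dots,o_m\in\R^3$ with $x(o_i)=x_i$ such that all inner vertices of $H_i$
are within distance $\varepsilon$ of $o_i$.

For $m=0$ this only asks for a valid placement of $G$. For $m=1$ it only asks
for matching valid placements, since we can scale and translate them. In that
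case the two triangulations play symmetric roles.

\subsection{Proof Strategy}
\label{sec:strategy}

We prove by induction on the size that every instance is solvable. For $m=1$
there are two reductions. If both triangulations have splits of the same type
and weight, we solve the two halves separately and move them apart
(Lemma~\ref{lem:split}). If a set $K_X$ of one triangulation has the weight of a
good $X$-prefix of the other, we match these two sets and then match the rest of
the first triangulation with the bays of the second
(Lemma~\ref{lem:extension}). A counting argument shows that one of the
reductions always applies. The second one leads to instances with $m\ge2$. We
solve these by cutting $G$ into one layer for each $H_i$.

\begin{lemma}
\label{lem:split}
Let $P$ be a left split of $T$ with suffix $S$ and bay triangulation $T'$. Take
valid placements of $T_P$ and $T'$, and add $\lambda(e_C-e_B)$ to all vertices
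of $S$. For all sufficiently large $\lambda$, the result is a valid placement of
$T$.
\end{lemma}

\begin{proof}
Call the vertices of $P\cup\{B\}$ \emph{lower} and those of $S\cup\{C\}$
\emph{upper}. An inner face without an upper vertex is a face of $T_P$, and one
without a lower vertex is a face of $T'$. In every other inner face, for large
$\lambda$, each best assignment gives $B$ to a lower vertex and $C$ to an upper
vertex. If the face has one upper vertex, it lies on a contour edge and has the
same best assignments as the face of $T_P$ formed by this edge and $C$. If it
has two upper vertices, it has the same best assignments as the corresponding
face of $T'$, in which the lower vertex has become $B$.
\qed
\end{proof}

\begin{lemma}
\label{lem:extension}
Let $P$ be a good $C$-prefix of $T$ with suffix $S$, and let $T_1,\dots,T_m$ be
its bay triangulations from left to right. Let $(H;T_1,\dots,T_m)$ be a solvable
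instance. Then every valid placement of $T_P$ extends to a valid placement of
$T$ whose restriction to $S$ matches a valid placement of $H$. Moreover, the
following holds for every $S'\subseteq P$.
\begin{compactenum}[(i)]
\item If $S'$ is $C$-movable in $T_P$, then $S'\cup S$ is $C$-movable in $T$. In
particular, $S$ is $C$-movable.
\item If $S'$ is $X$-movable and contains no neighbor of $C$ in $T_P$, then it
has both properties in $T$.
\end{compactenum}
\end{lemma}

\begin{proof}
Since the placement of $T_P$ is valid, $x$ increases strictly along the contour.
Choose $x_i$ strictly between the $x$-values of the endpoints of the $i$th seat.
Choose $\varepsilon>0$ such that $4\varepsilon<|x(g)-x_i|$ for all $i$ and all
contour vertices $g$. Solve $(H;T_1,\dots,T_m)$ with these parameters. Add
$\lambda e_C$, for a large $\lambda$, to all inner vertices of this solution and
to the points $o_i$. This places $S$, and it leaves $x(o_i)$ unchanged.

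The faces in the disk of $P$ are faces of $T_P$. In the face formed by a contour
edge and its tip, the tip receives $C$. So this face has the same best
assignments as the corresponding face of $T_P$. Every other inner face lies in a
bay, say the $i$th one, and has at most one contour vertex. If it has none, it
is a face of $T_i$. Suppose that it has a contour vertex $g$. For large
$\lambda$, this vertex does not receive $C$. To compare the remaining
assignments, translate all vectors by $-o_i$. Then every finite value differs by
at most $2\varepsilon$ from the coordinate of $g$ that it uses, and
$g_B-g_A=x(g)-x_i$. So $g$ receives $A$ if it is on the left of the seat, and
$B$ otherwise. The best assignments are therefore those of the corresponding
face of $T_i$.

Hence the placement is valid. In every face outside the disk of $P$, a vertex of
$S\cup\{C\}$ receives $C$, which gives~(i). In~(ii), the set $S'$ contains no
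contour vertex, so all faces that meet it lie in the disk of $P$.
\qed
\end{proof}

\begin{corollary}
\label{cor:single}
Every cornered triangulation $T$ has a valid placement.
\end{corollary}

\begin{proof}
If $T$ has one inner vertex, every placement is valid. Otherwise, the third
vertex of the inner face on $AB$ forms a prefix. By adding free vertices, we
obtain a prefix $P$ that misses exactly one inner vertex. It has no inner pocket
and a single bay triangulation $T_1$, which has one inner vertex. The instance
$(T_1;T_1)$ is solvable, so the claim follows from Lemma~\ref{lem:extension} by
induction.
\qed
\end{proof}

\subsection{Two Triangulations}

\begin{lemma}
\label{lem:two}
An instance $(G;H)$ is solvable if all smaller instances are solvable.
\end{lemma}

\begin{proof}
Let $n=w(G)=w(H)$. If $n\le1$, we translate two placements given by
Corollary~\ref{cor:single}. So let $n\ge2$. Both claims below also hold with $G$
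and $H$ exchanged, and with the corners of both renamed in the same way.

\smallskip\noindent
\textit{Claim 1.} If $G$ and $H$ have left splits of equal weight, then $(G;H)$
is solvable.
\smallskip

\begin{claimproof}
Let $P$ and $Q$ be the splits, and let $G'$ and $H'$ be their bay
triangulations. Solve the smaller instances $(G_P;H_Q)$ and $(G';H')$, and apply
Lemma~\ref{lem:split} to $G$ and $H$ with the same $\lambda$.
\end{claimproof}

\noindent
\textit{Claim 2.} If $H$ has a good $C$-prefix $P$ of weight $w(K_C(G))$, then
$(G;H)$ is solvable.
\smallskip

\begin{claimproof}
Let $ABc$ be the triangle of $G$ that defines $K_C(G)$, and let
$G_{\mathrm{out}}=G-K_C(G)$. If $K_C(G)\ne\emptyset$, let $G_{\mathrm{in}}$ be
the part of $G$ on and inside $ABc$, with $c$ in the role of the corner $C$, and
solve $(G_{\mathrm{in}};H_P)$. This instance is smaller, as $c$ is not one of
its inner vertices. If $K_C(G)=\emptyset$, take any valid placement of $H_P$.

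The instance formed by $G_{\mathrm{out}}$ and the bay triangulations of $P$ is
smaller as well, because $P\neq\emptyset$. By Lemma~\ref{lem:extension}, the
placement of $H_P$ extends to a valid placement of $H$ in which the suffix $S$
is $C$-movable and matches a valid placement of $G_{\mathrm{out}}$. Add
$\lambda e_C$ to $S$ and to $I(G_{\mathrm{out}})$. By~(M), the placement of $H$
stays valid. For large $\lambda$, the vertex $c$ receives $C$ in all its faces
inside $ABc$, so these have the same best assignments as in $G_{\mathrm{in}}$.
Thus the placement of $G$ is valid too.
\end{claimproof}

Suppose, for a contradiction, that no version of either claim applies. By
Corollary~\ref{cor:good}, every corner $X$ then satisfies
\begin{equation}
\label{eq:small}
w(K_X(G))\le\tau_X(H)-1\qquad\text{and}\qquad w(K_X(H))\le\tau_X(G)-1.
\end{equation}

Assume first that one of the triangulations, say $G$, is rooted. Then
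$\sum_X w(K_X(G))\ge n-1$, so $\sum_X\tau_X(H)\ge n+2$. By~\eqref{eq:sums}, $H$
is rooted as well. If its root has weight $\delta\in\{0,1\}$, then
$\tau_X(H)=w(K_X(H))+\delta$ and $\sum_X\tau_X(H)=n+2\delta$. Hence $\delta=1$
and the first inequality in~\eqref{eq:small} is tight for all $X$, that is,
$w(K_X(G))=w(K_X(H))$. As $n\ge2$, some set $K_X(H)$ is not empty. It is a good
prefix by Corollary~\ref{cor:good}, so Claim~2 applies after all.

So both triangulations are unrooted. For each corner $X$, call the one with the
larger value of $\rho_X$ the \emph{winner} at $X$, breaking ties arbitrarily.
Suppose that $G$ wins at $C$. By Lemma~\ref{lem:sweep} and~\eqref{eq:rho}, $H$
has a left split and a right split of weight $\rho_C(H)$. Since Claim~1 does not
apply, $G$ has neither. As $\rho_C(H)\le\rho_C(G)$, Lemma~\ref{lem:sweep}
implies
\begin{equation}
\label{eq:win}
\rho_C(H)<\tau_C(G).
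\end{equation}
Let $\sigma,\alpha,\beta$ be the weights of $\Sigma_C,\Gamma_A,\Gamma_B$ in $G$,
and let $\sigma',\alpha',\beta'$ be their weights in $H$. By~\eqref{eq:small} we
have $\sigma\le\tau_C(H)$. With~\eqref{eq:rho} and~\eqref{eq:win} this gives
\[
\sigma'+\alpha'+\beta'<\sigma+\min\{\alpha,\beta\}
\le\sigma'+\min\{\alpha',\beta'\}+\min\{\alpha,\beta\},
\]
and so $\max\{\alpha',\beta'\}<\min\{\alpha,\beta\}$.

Thus the winner at any corner has the strictly heavier set $\Gamma_Y$ for both
other corners $Y$. The winners at two different corners both have the strictly
heavier set $\Gamma_Y$ at the third corner, so they are the same triangulation.
Say that $G$ wins at all three corners. Summing~\eqref{eq:win} over the corners
and using~\eqref{eq:sums}, we obtain
\[
n\le\sum_X\rho_X(H)<\sum_X\tau_X(G)\le n,
\]
a contradiction.
\qed
\end{proof}

\subsection{Several Triangulations}

For $m\ge2$ we cut layers off $G$, first at the corner $A$ and then at the
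corner $B$. The two kinds of layers will not touch, which allows us to move all
layers independently.

\begin{lemma}
\label{lem:several}
An instance $(G;H_1,\dots,H_m)$ with $m\ge2$ is solvable if all smaller
instances are solvable.
\end{lemma}

\begin{proof}
Let $r_i=w(H_{i+1})+\dots+w(H_m)$ and $G_1=G$. As long as $i<m$ and
$r_i\ge\tau_A(G_i)$, Corollary~\ref{cor:good} provides a good $A$-prefix $P$ of
$G_i$ of weight $r_i$. We let $V_i$ be its suffix and $G_{i+1}=(G_i)_P$. Let $h$
be the index at which this process stops. Then $w(G_h)=w(H_h)+r_h$.

Suppose that $h<m$, so that $r_h\le\tau_A(G_h)-1$. By Lemma~\ref{lem:start}(ii)
with renamed corners, $G_h$ has an anchored $B$-prefix $Q$ that contains all
inner neighbors of $A$ and satisfies
$Q\subseteq\Sigma_B\cup\Gamma_A\cup\Sigma_C$. Its suffix contains
$\Sigma_A\cup\Gamma_B$ if $G_h$ is unrooted, and $K_A$ if $G_h$ is rooted. In
both cases the suffix has weight at least $\tau_A(G_h)-1\ge r_h$. Hence
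$w(Q)\le w(H_h)$. By Lemma~\ref{lem:anchored}(ii), there are anchored
$B$-prefixes
\[
Q\subseteq Q_h\subseteq\dots\subseteq Q_m=I(G_h)
\qquad\text{with}\qquad w(Q_i)=w(H_h)+\dots+w(H_i).
\]
If $h=m$, we just put $Q_m=I(G_m)$. Let $F_i=(G_h)_{Q_i}$, let $V_h=Q_h$, and
let $V_i=Q_i\setminus Q_{i-1}$ for $i>h$. By Lemma~\ref{lem:anchored}(i),
$Q_{i-1}$ is a good $B$-prefix of $F_i$. The sets $V_1,\dots,V_m$, some of which
may be empty, partition $I(G)$, and $w(V_i)=w(H_i)$.

We first solve $(F_h;H_h)$. We then apply Lemma~\ref{lem:extension} at the
corner $B$ to extend the placement to $F_{h+1},\dots,F_m=G_h$, and at the corner
$A$ to extend it to $G_{h-1},\dots,G_1=G$. In each step, the added set $V_i$ is
matched with a valid placement of $H_i$. All instances used here are smaller,
since each of them involves only one of $H_1,\dots,H_m$.

By Lemma~\ref{lem:extension}(i), the set $V_1\cup\dots\cup V_i$ is $A$-movable
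in $G$ for $i<h$, and $V_{i+1}\cup\dots\cup V_m$ is $B$-movable in $G_h$ for
$h\le i<m$. The latter sets avoid $Q$, so they contain no neighbor of $A$ in
$G_h$. By Lemma~\ref{lem:extension}(ii), they are $B$-movable in $G$.

Now let $x_1<\dots<x_m$ and $\varepsilon>0$ be given. Scale all placements by a
common factor so that all inner vertices are within distance $\varepsilon$ of
the origin. For each $i<h$, add $(x_{i+1}-x_i)e_A$ to $V_j$ and $I(H_j)$ for all
$j\le i$. For each $i$ with $h\le i<m$, add $(x_{i+1}-x_i)e_B$ to $V_j$ and
$I(H_j)$ for all $j>i$. Finally, add $x_he_B$ to all inner vertices. By~(M), the
placement of $G$ is still valid. Each $H_j$ has been translated together with
$V_j$, by a vector $o_j$ with $x(o_j)=x_j$.
\qed
\end{proof}

Corollary~\ref{cor:single} and Lemmas~\ref{lem:two} and~\ref{lem:several}
complete the induction.

\begin{theorem}
\label{thm:aligned}
Every instance is solvable.
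\end{theorem}

\subsection{Planar Graphs}

Unmarked vertices allow us to augment a graph without affecting the common
points. Theorem~\ref{thm:main} is the case $F=F'=\emptyset$ of the following
statement.

\begin{theorem}
\label{thm:bends}
Let $G$ and $H$ be plane graphs, and let $F\subseteq E(G)$ and
$F'\subseteq E(H)$ contain an edge of every separating triangle of the
respective graph. Let $U\subseteq V(G)$ and $U'\subseteq V(H)$ with $|U|=|U'|$.
Then $G$ and $H$ have planar drawings, possibly with other outer faces, in which
$U$ and $U'$ occupy the same points, the edges of $F$ and $F'$ have at most one
bend each, and all other edges are straight.
\end{theorem}

\begin{proof}
We may assume that $U\ne\emptyset$. If $G$ has fewer than four vertices, we add
isolated vertices in its outer face. Add edges to $G$ to obtain a triangulation
$T_0$ on the same vertices. Subdivide every added edge and every edge of $F$
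once. In each face with a subdivided edge, insert a vertex that is adjacent to
all vertices on its boundary. Call the resulting triangulation $T_1$.

We check that $T_1$ has no separating triangle. A triangle on three vertices of
$G$ is a triangle of $G-F$. It is not separating in $G$, so it bounds a face of
$T_0$ and of $T_1$. The two endpoints of a subdivided edge are no longer
adjacent, so every other triangle contains a vertex that was inserted into a
face. The subdivided boundary of that face has no chord, so the triangle bounds
a face of $T_1$.

Choose $A\in U$ and a face $Ayz$ of $T_1$. Insert a vertex $B$ adjacent to
$A,y,z$ into this face, and then a vertex $C$ adjacent to $A,y,B$ into the face
$AyB$. Make $ABC$ the outer face, reflecting the embedding if necessary. The
only separating triangles are $Ayz$ and $AyB$, so the result is cornered. We
mark the vertices of $U\setminus\{A\}$.

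Treat $H$ in the same way. By Theorem~\ref{thm:aligned}, the two triangulations
have matching valid placements. Apply Lemma~\ref{lem:real} to both, with the
same outer triangle and the same $N$. Finally, turn the subdivision vertices on
the edges of $F$ and $F'$ into bends, and delete everything else that was added.
\qed
\end{proof}

\begin{corollary}
\label{cor:bends}
Any two planar graphs with $n\ge6$ vertices have planar drawings on a common set
of $n$ points in which at most $\lfloor(2n-7)/3\rfloor$ edges of each graph have
one bend and all other edges are straight.
\end{corollary}

\begin{proof}
We may assume that both graphs are triangulations. Cardinal et al.~\cite{Arc}
show that every triangulation with $n\ge6$ vertices can be made $4$-connected by
simultaneously flipping at most $\lfloor(2n-7)/3\rfloor$ edges. The flipped
edges include an edge of every separating triangle, so Theorem~\ref{thm:bends}
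applies.
\qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We proved that two planar graphs of equal order can be drawn with straight edges
on the same points if they have embeddings without separating triangles. Thus,
in any counterexample to the question of Brass et al., one of the graphs has a
separating triangle in every embedding.

The hypothesis enters only through the results of Section~\ref{sec:cutting}.
With separating triangles that avoid the corners, a prefix of a prescribed
weight may be forced to have several disjoint pockets in one bay, and then the
bay has no seat. The coordinates produced by Lemma~\ref{lem:real} are also very
large. This leaves the following questions.

\begin{compactenum}[1)]
\item Does Theorem~\ref{thm:main} remain true if one of the two graphs is an
arbitrary planar graph, or if both are?
\item Can the common points in Theorem~\ref{thm:main} be chosen on a grid of
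polynomial size?
\end{compactenum}

\begin{thebibliography}{99}

\bibitem{Bannister}
M.~J. Bannister, Z.~Cheng, W.~E. Devanny, and D.~Eppstein.
\newblock Superpatterns and universal point sets.
\newblock {\em J. Graph Algorithms Appl.}, 18(2), 2014.

\bibitem{Brass}
P.~Brass, E.~Cenek, C.~A. Duncan, A.~Efrat, C.~Erten, D.~P. Ismailescu, S.~G.
Kobourov, A.~Lubiw, and J.~S.~B. Mitchell.
\newblock On simultaneous planar graph embeddings.
\newblock {\em Comput. Geom.}, 36(2):117--130, 2007. Preliminary version in
WADS 2003.

\bibitem{CHK}
J.~Cardinal, M.~Hoffmann, and V.~Kusters.
\newblock On universal point sets for planar graphs.
\newblock {\em J. Graph Algorithms Appl.}, 19(1), 2015.

\bibitem{Arc}
J.~Cardinal, M.~Hoffmann, V.~Kusters, C.~D. T\'oth, and M.~Wettstein.
\newblock Arc diagrams, flip distances, and Hamiltonian triangulations.
\newblock {\em Comput. Geom.}, 68, 2018. arXiv:1611.02541.

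\bibitem{DaLozzo}
G.~Da~Lozzo, V.~Dujmovi\'c, F.~Frati, T.~Mchedlidze, and V.~Roselli.
\newblock Drawing planar graphs with many collinear vertices.
\newblock In {\em Proc. GD 2016}, pages 152--165.

\bibitem{Tropical}
M.~Develin and B.~Sturmfels.
\newblock Tropical convexity.
\newblock {\em Doc. Math.}, 9:1--27, 2004.

\bibitem{Devillers}
O.~Devillers, G.~Liotta, F.~P. Preparata, and R.~Tamassia.
\newblock Checking the convexity of polytopes and the planarity of subdivisions.
\newblock {\em Comput. Geom.}, 11:187--208, 1998.

\bibitem{Utility}
V.~Dujmovi\'c.
\newblock The utility of untangling.
\newblock {\em J. Graph Algorithms Appl.}, 21(1):121--134, 2017.

\bibitem{Free}
V.~Dujmovi\'c, F.~Frati, D.~Gon\c{c}alves, P.~Morin, and G.~Rote.
\newblock Every collinear set in a planar graph is free.
\newblock {\em Discrete Comput. Geom.}, 65, 2021. arXiv:1811.03432.

\bibitem{Survey}
V.~Dujmovi\'c and P.~Morin.
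\newblock Free sets in planar graphs: History and applications.
\newblock arXiv:2403.17090, 2024.

\bibitem{Everett}
H.~Everett, S.~Lazard, G.~Liotta, and S.~Wismath.
\newblock Universal sets of $n$ points for one-bend drawings of planar graphs
with $n$ vertices.
\newblock {\em Discrete Comput. Geom.}, 43(2):272--288, 2010.

\bibitem{Felsner}
S.~Felsner, H.~Schrezenmaier, F.~Schr\"oder, and R.~Steiner.
\newblock Linear size universal point sets for classes of planar graphs.
\newblock In {\em Proc. SoCG 2023}. arXiv:2303.00109.

\bibitem{FPP}
H.~de~Fraysseix, J.~Pach, and R.~Pollack.
\newblock How to draw a planar graph on a grid.
\newblock {\em Combinatorica}, 10(1):41--51, 1990.

\bibitem{Gordon}
T.~Gordon.
\newblock Almost linear universal point sets for planar graphs.
\newblock arXiv:2609.10916, 2026.

\bibitem{Gritzmann}
P.~Gritzmann, B.~Mohar, J.~Pach, and R.~Pollack.
\newblock Embedding a planar triangulation with vertices at specified points.
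\newblock {\em Amer. Math. Monthly}, 98(2):165--166, 1991.

\bibitem{KantHe}
G.~Kant and X.~He.
\newblock Regular edge labeling of 4-connected plane graphs and its applications
in graph drawing problems.
\newblock {\em Theoret. Comput. Sci.}, 172:175--193, 1997.

\bibitem{MRR}
T.~Mchedlidze, M.~Radermacher, and I.~Rutter.
\newblock Aligned drawings of planar graphs.
\newblock In {\em Proc. GD 2017}. arXiv:1708.08778.

\bibitem{Ravsky}
A.~Ravsky and O.~Verbitsky.
\newblock On collinear sets in straight-line drawings.
\newblock In {\em Proc. WG 2011}, pages 295--306.

\bibitem{Steiner}
R.~Steiner.
\newblock A logarithmic bound for simultaneous embeddings of planar graphs.
\newblock In {\em Proc. GD 2023}. arXiv:2305.19186.

\end{thebibliography}

\end{document}
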